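\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\numberwithin{equation}{section}

\title[Automorphisms of a symmetric product: a short proof]{Automorphisms of a
symmetric product of a curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biswas and G\'omez that a smooth
projective curve $X$ of genus $g>2$ and its symmetric product $\Sym^d(X)$,
$d>2g-2$, have the same automorphism group. The proof works in every
characteristic and does not use the Torelli theorem.
\end{abstract}

\maketitle

\section{Introduction}

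Throughout, $X$ is a connected smooth projective curve of genus $g>2$ over an
algebraically closed field $k$ of any characteristic, and $d$ is an integer
greater than $2g-2$. We regard the points of $\Sym^d(X)$ as effective divisors
of degree $d$ on $X$. Pushing divisors forward along automorphisms of $X$
defines a homomorphism
$$
\rho\,:\,\Aut(X)\,\longrightarrow\,\Aut(\Sym^d(X))\, ,\qquad
\rho(f)(y_1+\cdots+y_d)\,=\,f(y_1)+\cdots+f(y_d)\, .
$$

\begin{theorem}\label{thmi}
The homomorphism $\rho$ is bijective.
\end{theorem}

This is the main theorem of Biswas and G\'omez \cite{BG}; the journal version of
their paper assumes that the characteristic is not two. They show that an
automorphism of $\Sym^d(X)$ induces an automorphism of the Jacobian which
preserves the polarisation, by means of a lemma of Fakhruddin \cite{F} and the
Collino--Ran criterion. They then apply the strong Torelli theorem, Kempf's
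computation of the cohomology of Picard bundles, and the stability of these
bundles. Over $\mathbb C$ there is earlier work. According to
\cite[\S 1]{BSV}, the automorphisms of all the symmetric products of a curve of
genus at least three are described by results of Weil, Martens, Ran, and
Ciliberto--Sernesi \cite{CS}. We know \cite{CS} only through that account, so our
comparison of methods is with \cite{BG}.

Our plan is to show directly that an automorphism $\varphi$ of $\Sym^d(X)$
permutes the divisors
$$
X_y\,=\,\{D\in\Sym^d(X)\,\mid\, D\geq y\}\, ,\qquad y\in X\, .
$$
The line bundles of $X_y$ and $\varphi^{-1}(X_y)$ differ by a line bundle $L$
coming from the Jacobian. Two terms of a Chern character show that $L$ has degree
zero on $X$. Therefore $\varphi^{-1}(X_y)$ cuts out a single point $z$ on a general
curve $X+A$, where $A\in\Sym^{d-1}(X)$. This point cannot move with $A$, because
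an abelian variety has no nonconstant map to $X$. Hence $\varphi^{-1}(X_y)=X_z$,
and the resulting permutation of the points of $X$ is the automorphism we want.

The descent of $\varphi$ to the Jacobian and the idea of comparing the Chern
classes of the Picard bundle with those of a twist are taken from \cite{F} and
\cite{BG}. In particular, Proposition \ref{prop:degree} is a Chern character form
of Fakhruddin's computation. The simplification is that the elementary Proposition
\ref{prop:divisor} then replaces the Collino--Ran criterion, the Torelli theorem,
Kempf's results and stability, and that hyperelliptic curves need no separate
treatment. Divisors of degree one on the curves $X+A$ also appear in S\'aez's
characterisation of symmetric products \cite{Sa}, which we do not use.

Section \ref{sec:picard} recalls the classical facts we need and proves the two
propositions. Section \ref{sec:proof} deduces the theorem.

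\section{Twists of the Picard bundle}\label{sec:picard}

Write $S=\Sym^d(X)$ and $J=\Pic^0(X)$, and let $T_a$ be the translation by
$a\in J$. Each $X_y$ is an image of $\Sym^{d-1}(X)$, so it is a prime divisor on
$S$. Fix a base point $x\in X$. We have the Abel--Jacobi maps
$$
\iota\,:\,X\longrightarrow J\, ,\ \ y\longmapsto\SO_X(y-x)\, ,\qquad
u\,:\,S\longrightarrow J\, ,\ \ D\longmapsto\SO_X(D-dx)\, .
$$
For $A\in\Sym^{d-1}(X)$, put $a(A)=\SO_X(A-(d-1)x)\in J$, and define
$j_A:X\longrightarrow S$ by $j_A(y)=y+A$. Then
\begin{equation}\label{eq:j}
u\circ j_A\,=\,T_{a(A)}\circ\iota\, ,\qquad j_A^*\SO_S(X_x)\,\cong\,\SO_X(x)\, .
\end{equation}
The first formula shows that $j_A$ is a closed embedding, since $\iota$ is one. The
second holds because $j_A$ factors through $X^d$, where $X_x$ pulls back to
$\sum_i\mathrm{pr}_i^*(x)$.

Let $\mathcal L$ be the Poincar\'e bundle on $X\times J$ which is trivial on
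$\{x\}\times J$, and let $p$, $q$ be the projections to $X$, $J$. The Picard bundle
$E=q_*(\mathcal L\otimes p^*\SO_X(dx))$ has rank $r=d-g+1$. The map $u$ identifies
$S$ with the bundle of lines in $E$, and $\SO(1)=\SO_S(X_x)$; see \cite{Sc} or
\cite[Ch.~VII, \S 2]{ACGH}. Put
$$
W\,=\,u_*\SO_S(X_x)\,=\,E^\vee\, ,\qquad \theta\,=\,c_1(W)\, .
$$
Classes are taken in cohomology with coefficients in $\mathbb Q_\ell$, for a prime
$\ell$ invertible in $k$. We use the classical formulas of Mattuck and Poincar\'e
(\cite{Ma}, \cite{ACGH}):
\begin{equation}\label{eq:classical}
\ch(W)\,=\,r+\theta\, ,\qquad [\iota(X)]\,=\,\frac{\theta^{g-1}}{(g-1)!}\, .
\end{equation}

We recall their usual derivation, to make clear that it holds in every
characteristic. The class $\gamma=c_1(\mathcal L)$ lies in the K\"unneth component
$H^1(X)\otimes H^1(J)$, so $\gamma^3=0$ and $\gamma\cdot p^*[x]=0$. By
Grothendieck--Riemann--Roch,
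$$
\ch(E)\,=\,q_*\bigl(e^\gamma(1+r\,p^*[x])\bigr)\,=\,r+\tfrac12\,q_*(\gamma^2)\, .
$$
This gives the first formula, which is equivalent to $c(E)=e^{-\theta}$. Next, all
the $X_y$ have the same class $h=c_1(\SO(1))$. If $A=y_1+\cdots+y_{d-1}$ is reduced,
then the $X_{y_i}$ meet in $j_A(X)$, and they are transverse at its general point.
So $[\iota(X)]=u_*(h^{d-1})$. This is the Segre class $s_{g-1}(E)$, the term of
codimension $g-1$ in $c(E)^{-1}=e^\theta$ \cite[\S\S 3.1--3.2]{Fu}.

\begin{proposition}\label{prop:degree}
If $L$ is a line bundle on $J$ with $\ch_2(W\otimes L)=0$ and
$\ch_3(W\otimes L)=0$, then $\deg\iota^*L=0$.
\end{proposition}

\begin{proof}
Let $\lambda=c_1(L)$. Since $\ch(W\otimes L)=(r+\theta)e^\lambda$, the hypotheses
read
$$
r\lambda^2+2\theta\lambda\,=\,0\, ,\qquad r\lambda^3+3\theta\lambda^2\,=\,0\, .
$$
Subtracting $\lambda$ times the first equation from the second gives
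$\theta\lambda^2=0$. Multiplying the first by $\theta$ then gives
$\theta^2\lambda=0$. As $g-1\geq2$, we conclude that
$\deg\iota^*L=\theta^{g-1}\lambda/(g-1)!=0$.
\end{proof}

\begin{proposition}\label{prop:divisor}
Let $L$ be a line bundle on $J$ with $\deg\iota^*L=0$, and let $Y\subset S$ be a
prime divisor with $\SO_S(Y)\cong\SO_S(X_x)\otimes u^*L$. Then $Y=X_z$ for some
$z\in X$.
\end{proposition}

\begin{proof}
Consider the morphism
$$
m\,:\,J\,\longrightarrow\,\Pic^1(X)\, ,\qquad
a\,\longmapsto\,\SO_X(x)\otimes\iota^*T_a^*L\, .
$$
By \eqref{eq:j}, we have $j_A^*\SO_S(Y)\cong m(a(A))$ for every $A\in\Sym^{d-1}(X)$.

For general $A$, the curve $j_A(X)$ is not contained in $Y$, so $m(a(A))$ has a
nonzero section. The map $A\longmapsto a(A)$ is onto $J$, because $d-1\geq g$. Hence
$m$ sends a dense subset of $J$, and therefore all of $J$, into the curve
$$
\{\SO_X(y)\,\mid\, y\in X\}\,\subset\,\Pic^1(X)\, ,
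$$
which is isomorphic to $X$. A morphism of abelian varieties is a homomorphism
followed by a translation \cite[\S 4]{Mu}, so $m(J)$ is a translate of an abelian
subvariety. Since $g>1$, it must be a single point $\SO_X(z)$.

Thus $j_A^*\SO_S(Y)\cong\SO_X(z)$ for every $A$. Every section of $\SO_X(z)$
vanishes at $z$, because $h^0(\SO_X(z))=1$. Applying this to the pullback of the
section defining $Y$, we find that $z+A\in Y$ for every $A$. So $X_z\subset Y$, and
the two prime divisors are equal.
\end{proof}

\section{Proof of Theorem \ref{thmi}}\label{sec:proof}

We have $\rho(f)(dy)=d\,f(y)$ for all $y\in X$, so $\rho$ is injective. To prove
surjectivity, let $\varphi\in\Aut(S)$.

The fibres of $u$ are projective spaces, and these have no nonconstant maps to an
abelian variety. As $u$ has local sections, it follows that
$u\circ\varphi=\alpha\circ u$ for a morphism $\alpha:J\longrightarrow J$. The same
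argument for $\varphi^{-1}$ shows that $\alpha$ is an automorphism of the variety
$J$. So $\varphi$ maps fibres isomorphically onto fibres, and
$\varphi^*\SO_S(X_x)$ has degree one on each of them. Consequently,
$$
\varphi^*\SO_S(X_x)\,\cong\,\SO_S(X_x)\otimes u^*L
$$
for a line bundle $L$ on $J$. Applying $u_*$ gives $\alpha^*W\cong W\otimes L$, and
hence
$$
\ch(W\otimes L)\,=\,r+\alpha^*\theta
$$
by \eqref{eq:classical}. Proposition \ref{prop:degree} now gives $\deg\iota^*L=0$,
and Proposition \ref{prop:divisor} shows that $\varphi^{-1}(X_x)=X_z$ for some
$z\in X$.

The base point $x$ was arbitrary, and we may replace $\varphi$ by $\varphi^{-1}$.
So there is a map $f$ from the set of points of $X$ to itself such that
$$
\varphi(X_y)\,=\,X_{f(y)}\qquad\text{for all }\, y\in X\, .
$$
It is injective, because distinct points $y$ give distinct divisors $X_y$. If
$y_1,\ldots,y_d$ are distinct, the divisor $\varphi(y_1+\cdots+y_d)$ has degree $d$
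and contains the $d$ distinct points $f(y_i)$. Therefore
\begin{equation}\label{eq:reduced}
\varphi(y_1+\cdots+y_d)\,=\,f(y_1)+\cdots+f(y_d)\, .
\end{equation}

It remains to replace $f$ by a morphism. Fix a reduced divisor
$A=y_1+\cdots+y_{d-1}$, and put $B=f(y_1)+\cdots+f(y_{d-1})$. By
\eqref{eq:reduced}, we have $\varphi(j_A(y))=j_B(f(y))$ for all $y$ outside $A$. So
the closed embeddings $\varphi\circ j_A$ and $j_B$ have the same image, and
$$
f_0\,=\,j_B^{-1}\circ\varphi\circ j_A
$$
is an automorphism of $X$ which agrees with $f$ outside $A$. By \eqref{eq:reduced}
again, $\varphi$ and $\rho(f_0)$ agree on the reduced divisors disjoint from $A$.
These form a dense open subset of $S$, so $\varphi=\rho(f_0)$. \qed

\end{document}
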